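\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=35mm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Flows via pseudoactions]{Flows via pseudoactions:\\
A Stein manifold whose symmetry cannot be complexified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-parameter group of automorphisms of a complex manifold $X$
determines an action of the Lie algebra $\C$, usually incomplete. This
action is always integrated by a pseudoaction, in the sense of Blaom.
Is it also integrated by an action of the group $\C$ on a larger
Hausdorff manifold? For Stein manifolds the question goes back to the
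work of Heinzner and Iannuzzi, and the answer is known to be positive
if $X$ is taut or carries a Bergman metric. We show that in general it
is negative. There is a contractible domain of holomorphy in $\C^5$,
with a free and proper action of $\R$, such that every equivariant
holomorphic map to a complex $\C$-space takes values in a single orbit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Complexifying a flow}
By a \emph{flow} on a complex manifold $X$ we mean a smooth action of
$\R$ by biholomorphisms. The generator of a flow and its multiple by
$\sqrt{-1}$ define an action of the Lie algebra $\C$. This action need
not be complete, as horizontal translation of a strip in the plane
shows. In that example completeness is restored by enlarging the strip
to the whole plane. In general, a \emph{globalization} of a flow is a
Hausdorff complex manifold with a holomorphic action of $\C$,
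containing $X$ as an open subset on which $\R\subset\C$ acts by the
given flow.

Blaom \cite{Blaom} has shown how to integrate an incomplete Lie algebra
action without enlarging the manifold. The integrating object, called
a \emph{pseudoaction}, is a foliation on a Lie groupoid $G$ over $X$.
For an ordinary Lie algebra action its leaves are the components of the
fibres of a morphism $\Omega$ from $G$ to the simply-connected group.
We state our obstruction in terms of $(G,\Omega)$. The pseudoaction always exists, it can only grow when $X$ is
enlarged, and every globalization must be compatible with it. One may
therefore try to obstruct globalization by building $X$ in stages and
adding one prescribed arrow to $G$ at each stage. The difficulty is to
keep $X$ Stein while doing so.

\subsection{Globalizing infinitesimal symmetry}\label{survey}
The globalization of Lie algebra actions was first studied
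systematically by Palais \cite{Palais}; see also \cite{KM}. In the
holomorphic category the model result concerns compact groups:

\begin{theorem}[Heinzner \cite{Heinzner}]
If a compact Lie group $K$ acts on a Stein space $X$ by
biholomorphisms, then $X$ is a $K$-invariant open subset of a Stein
space on which $K^\C$ acts holomorphically.
\end{theorem}

\noindent In particular, periodic flows on Stein manifolds have
globalizations. For the simplest non-compact group one has the
following problem: \emph{Does every flow on a Stein manifold have a
globalization?} Heinzner and Iannuzzi \cite{HI} constructed a universal
candidate $X^*$, a complex manifold with a $\C$-action which might,
however, fail to be Hausdorff. The problem has been pursued in
\cite{CIT,Iannuzzi,IST}, and $X^*$ is a basic tool in the study of
quotients by flows \cite{MO}. Positive answers are known at two
extremes. At one, no enlargement is needed:

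\begin{theorem}[Forstneri\v c \cite{Forstneric}]
If every negative plurisubharmonic function on a Stein manifold $X$ is
constant, then every flow on $X$ extends to a holomorphic action of
$\C$ on $X$.
\end{theorem}

\noindent This covers $\C^n$ and all Stein manifolds with the density
property; see the survey \cite{Kutzschebauch}. At the other extreme are
manifolds of hyperbolic type:

\begin{theorem}[Iannuzzi \cite{Iannuzzi}; Iannuzzi, Spiro and Trapani
\cite{IST}]
A flow on a Stein manifold has a globalization if the manifold is taut,
or if it admits the Bergman metric.
\end{theorem}

\noindent This covers all bounded domains of holomorphy. To our
knowledge the general case has remained open. We settle it here:

\begin{theorem}
For every $n\ge5$ there is a contractible domain of holomorphy in
$\C^n$ carrying a free and proper flow that has no globalization. In
particular, its universal candidate $X^*$ is not Hausdorff.
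\end{theorem}

\noindent For the five-dimensional example more is true: every
equivariant holomorphic map to a complex space with a $\C$-action
collapses the domain into one orbit. See Theorem \ref{main} and its
corollary. We do not claim that five is the least possible dimension.

\subsection{Paper outline}
In \S\ref{formulation} we describe the pseudoaction of a flow and
restate our result as a property of one fibre of $\Omega$. As the Lie
algebra is only $\C$, the pseudoaction can be written down by hand, and
the general existence theorems of \cite{Blaom} will not be needed. The
same section introduces a family of model domains and states
Proposition \ref{join}, which embeds one model in another so as to
join two complex orbits. After the preliminaries of \S\ref{elementary},
this proposition is proven in \S\ref{joining}. In \S\ref{limit} we
apply it infinitely often. A verification of polynomial convexity is
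left to the Appendix.

Three devices in the proof have antecedents. Automorphisms of the form
$(u,w)\mapsto(u^m+\delta w,u)$, with $\delta$ extremely small, are
those used by Forn{\ae}ss to construct short $\C^k$'s \cite{Fornaess}.
Exchanging one embedding for another by means of shears is a standard
trick in affine geometry \cite{Srinivas}. Obtaining a domain in $\C^n$
from a rapidly converging sequence of automorphisms is familiar from
the theory of Fatou--Bieberbach domains \cite{DE}.

\subsection*{Notation}
Manifolds and complex spaces other than $X^*$ are Hausdorff.
`Equivariant' means equivariant for $\R$. Coordinates on $\C^5$ are
$(z,u,v,w)$, where $w=(w_1,w_2)\in\C^2$. The \emph{measure} of a subset
of a hyperplane $\{z=\text{const}\}$ is its Lebesgue measure in that
hyperplane. Results are cited by the number of the subsection in which
they are stated.

\section{Detailed formulation of main results}\label{formulation}

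\subsection{The pseudoaction of a flow}\label{pseudo}
Let $\phi_s$ be a flow on $X$, with generator $\xi$. Let $\psi_r$ be
the maximal local flow of $J\xi$, where $J$ is the complex structure.
Each $\phi_s$ preserves $J\xi$, so it preserves the domain of $\psi_r$
and commutes with $\psi_r$. For $t=s+ir$ write
$t\cdot p=\phi_s(\psi_r(p))$, and put
\[
  G=\{(t,p)\in\C\times X : t\cdot p\text{ is defined}\}.
\]
The set $G$ is open and $(t,p)\mapsto t\cdot p$ is holomorphic. With
source map $\alpha(t,p)=p$, target map $\beta(t,p)=t\cdot p$ and
product $(t',t\cdot p)(t,p)=(t'+t,p)$, it is a Lie groupoid over $X$.
Its source-fibres are horizontal strips, possibly of infinite width,
containing $\R$. The map $\Omega(t,p)=t$ is a morphism $G\to\C$, and
the components of its fibres are the leaves of the pseudoaction
integrating our Lie algebra action. We record the fibres through their
images
\[
  \Gamma_t(X)=(\alpha\times\beta)\bigl(\Omega^{-1}(t)\bigr)
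  \subset X\times X.
\]
Thus $\Gamma_t(X)$ is the graph of the partially defined time-$t$ map.

An equivariant holomorphic map $j\colon X\to X'$ relates the fields
$\xi$, and hence also the fields $J\xi$. It therefore induces a
morphism of groupoids over $\C$, and
\begin{equation}\label{functor}
  (j\times j)\bigl(\Gamma_t(X)\bigr)\subset\Gamma_t(X').
\end{equation}

\subsection{An obstruction to globalization}\label{obstruction}
Call a complex space with a holomorphic action of $\C$ a
\emph{$\C$-space}. The following observation, proven in
\S\ref{pfobstruction}, is in the spirit of Palais' criterion for a
globalization to be Hausdorff \cite{Palais}.

\begin{proposition}
If $F\colon X\to Y$ is an equivariant holomorphic map to a $\C$-space,
then $F(q)=t\cdot F(p)$ for every $(p,q)$ in the closure of
$\Gamma_t(X)$ in $X\times X$.
\end{proposition}

\noindent So a globalization can exist only if the closure of each
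$\Gamma_t(X)$ is still a graph.

\subsection{The main theorem}\label{main}
The next statement, proven in \S\ref{limit}, shows how far this closure
can be from a graph.

\begin{theorem}
There are a contractible domain of holomorphy $X\subset\C^5$ and a flow
on $X$ with the following properties:
\begin{enumerate}
\item $z(s\cdot p)=z(p)+s$ for all $s\in\R$, and the fibres of
$z\colon X\to\C$ are connected.
\item The closure of $\Gamma_i(X)$ contains $L\times H$, for some
compact sets $L\subset X\cap\{z=-i/2\}$ and $H\subset X\cap\{z=i/2\}$
of positive measure.
\end{enumerate}
\end{theorem}

\noindent By (1) the flow is free and proper. In \S\ref{pfcor} we
deduce:

\begin{corollary}
Every equivariant holomorphic map $F$ from $X$ to a $\C$-space $Y$ has
the form $F(p)=z(p)\cdot y_0$, for some $y_0\in Y$.
\end{corollary}

\noindent In particular no such map is injective. Let $\R$ act
trivially on $\C^{n-5}$. A globalization of $X\times\C^{n-5}$ would
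receive an injective equivariant holomorphic map from $X\times\{0\}$,
so the last theorem of \S\ref{survey} follows.

\subsection{Models}\label{models}
For an integer $N\ge4$ define
\[
  M_N=\bigl\{(z,u,v)\in\C^3 : |\im z|<1,\ \
  |u|<e^{-N(2+\im z)},\ \ |v|<e^{-N(2-\im z)}\bigr\}.
\]
A \emph{model} is a domain $Z=Z(N,R)=M_N\times\{|w|<R\}\subset\C^5$,
where $0<R<\infty$, with the flow given by real translations of $z$.
The automorphism
\begin{equation}\label{straight}
  (z,u,v)\mapsto(z,ue^{-iNz},ve^{iNz})
\end{equation}
of $\C^3$ maps $M_N$ onto the product of a strip and a bidisc. Hence a
model is Stein and contractible, and its intersections with the
hyperplanes $\{z=\text{const}\}$ are connected. We shall often use the
fact that $\overline M_N$ is compact modulo real translations.

We call a point of $Z(N,R)$
\begin{align*}
  &\text{\emph{low}, if $z=-i/2$ and $|u|>e^{-7N/4}$;}\\
  &\text{\emph{high}, if $z=i/2$ and $|v|>e^{-7N/4}$.}
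\end{align*}
The low points and the high points form non-empty open subsets of their
respective hyperplanes. The complex orbit of a low point stays below
$\im z=-1/4$, and that of a high point stays above $\im z=1/4$. So no
arrow in the groupoid of $Z$ leads from a low point to a high point.

An \emph{embedding of models} is an injective, equivariant, holomorphic
map $j\colon Z\to Z'$ that preserves $z$. We say $j$ is
\emph{reversible} on a compact set $Q\subset Z$ if there are
holomorphic automorphisms $A_\nu$ of $\C^5$, preserving $z$, such that
$A_\nu\circ j$ converges uniformly on $Q$ to the identity. The $A_\nu$
are not required to be equivariant.

\subsection{Adding an arrow}\label{join}
The inductive step of our construction, proven in \S\ref{joining}, is
the following.

\begin{proposition}
Let $Z$ be a model and $Q\subset Z$ a compact set. Let $L$ be a compact
set of low points and $H$ a compact set of high points, and let
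$p\in L$, $q\in H$ and $\eta>0$. Then there are an embedding of models
$j\colon Z\to Z'$ and compact sets $L'\subset L$, $H'\subset H$ such
that:
\begin{enumerate}
\item $(j(p),j(q))\in\Gamma_i(Z')$.
\item $j$ is reversible on $Q$.
\item $j(L')$ consists of low points, $j(H')$ consists of high points,
and the sets $L\setminus L'$ and $H\setminus H'$ have measure less than
$\eta$.
\end{enumerate}
\end{proposition}

\noindent Conclusion (1) supplies the new arrow, (2) will keep the limit
inside $\C^5$, and (3) allows the step to be repeated.

\section{Elementary considerations}\label{elementary}

\subsection{Proof of Proposition \ref{obstruction}}\label{pfobstruction}
Fix $p\in X$. The maps $t\mapsto F(t\cdot p)$ and $t\mapsto t\cdot F(p)$
are holomorphic on the strip $\alpha^{-1}(p)$ and agree on $\R$, so they
agree on the whole strip. Thus $F(q)=t\cdot F(p)$ on $\Gamma_t(X)$.
Since $Y$ is Hausdorff, this equation defines a closed subset of
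$X\times X$. \qed

\subsection{Proof of Corollary \ref{main}}\label{pfcor}
The map $F_0(p)=(-z(p))\cdot F(p)$ is holomorphic and invariant under
the flow. Fix $p\in L$. By Proposition \ref{obstruction} we have
$F(q)=i\cdot F(p)$ for all $q\in H$, so $F_0$ has a constant value
$y_0$ on $H$. Now $H$ has positive measure and $X\cap\{z=i/2\}$ is
connected. The closed analytic set $F_0^{-1}(y_0)$ therefore contains
$X\cap\{z=i/2\}$. By invariance it contains the real hypersurface
$X\cap\{\im z=1/2\}$, and so it is all of $X$. \qed

\subsection{Raising to a power}\label{power}
The map $(z,u,v)\mapsto(z,u^m,v^m)$ sends $M_N$ into $M_{mN}$. When $m$
is large, it may be multiplied by fixed factors, and then perturbed,
without disturbing most of the low and high points.

\begin{lemma}
Let $Z=Z(N,R)$, and let $g_1,g_2$ be affine functions of $(u,v)$ of
modulus at most $1/2$ on $M_N$. Let $L$ be a compact set of low points
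on which $g_1$ has no zero, and $H$ a compact set of high points on
which $g_2$ has no zero. Then the following holds for all large
integers $m$. Suppose a map $j=(z,U,V,W)\colon Z\to\C^5$ has $W$
bounded and satisfies
\begin{equation}\label{close}
  |U-g_1u^m|\le\kappa,\quad |V-g_2v^m|\le\kappa\quad\text{on $Z$},
  \qquad\kappa:=\tfrac12e^{-3mN}.
\end{equation}
Then $j$ maps $Z$ into $Z(mN,R')$ for some $R'$, and it maps $L$ to low
points and $H$ to high points.
\end{lemma}

\begin{proof}
On $Z$ both $|g_1u^m|$ and $\kappa$ are less than
$\frac12e^{-mN(2+\im z)}$. This gives the required upper bound for
$|U|$. By compactness there are $c>0$ and $\theta>1$ with $|g_1|\ge c$
and $|u|\ge\theta e^{-7N/4}$ on $L$. If $c\theta^m>2$, then on $L$ we
have $|U|>2e^{-7mN/4}-\kappa>e^{-7mN/4}$. The argument for $V$ and $H$
is the same.
\end{proof}

\section{Joining two orbits}\label{joining}
This section is devoted to the proof of Proposition \ref{join}. After
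normalizing $p$ and $q$, we fold $M_N$ so that their complex orbits lie
in one line. The fold is injective because the parts laid over each
other occupy different ranges of $\im z$. We then thicken the fold to
an open embedding and place its image in a new model.

\subsection{Moving the points to the axes}\label{axes}
We first reduce to the case in which
\begin{equation}\label{normal}
  v(p)=0\quad\text{and}\quad u(q)=0.
\end{equation}
Since $|u(p)|>e^{-7N/4}$ and $|u(q)|<e^{-5N/2}$, there is an affine
function $\ell$ of $u$ with $\ell(p)=1$ and $\ell(q)=0$. Put
$g_1=\gamma\ell$ and $g_2=\gamma(1-\ell)$, with $\gamma>0$ so small that
both have modulus at most $1/2$ on $M_N$. The map
$\tilde w=w-\ell\,w(p)-(1-\ell)\,w(q)$ is bounded on $Z$ and vanishes at
$p$ and $q$. For $\delta>0$,
\[
  j_1(z,u,v,w)=\bigl(z,\ g_1u^m+\delta\tilde w_1,\
  g_2v^m+\delta\tilde w_2,\ u,\ v\bigr)
\]
is an equivariant automorphism of $\C^5$ with constant Jacobian.

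The zero sets of $g_1$ and $g_2$ have measure zero. So we may choose
compact subsets of $L\setminus\{g_1=0\}$ and $H\setminus\{g_2=0\}$ that
contain $p$ and $q$ respectively and omit measure less than $\eta/2$.
Apply Lemma \ref{power} to these subsets, taking $m$ large and then
$\delta$ small. Then $j_1$ embeds $Z$ in another model, in which the
images of the two subsets remain low and high. The points $j_1(p)$ and
$j_1(q)$ satisfy \eqref{normal}. As $j_1$ is an automorphism preserving
$z$, it suffices to prove the proposition for the transported data,
with a suitably smaller $\eta$.

\subsection{Folding}\label{fold}
We now assume \eqref{normal} and write $M=M_N$, $\rho=e^{-2N}$,
$a=u(p)$ and $b=v(q)$. Since $p$ is low, $q$ is high and $N\ge4$,
\begin{equation}\label{big}
  |a|>2\rho\quad\text{and}\quad|b|>2\rho.
\end{equation}
In place of $(u,v)$ we use the affine coordinates
\[
  \sigma=\frac ua+\frac vb-1,\qquad d=\frac ua-\frac vb.
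\]
Thus $(\sigma,d)=(0,1)$ at $p$, and $(\sigma,d)=(0,-1)$ at $q$. On
$\{\sigma=0\}$ we have $u=a(1+d)/2$ and $v=b(1-d)/2$. On $\overline M$
we have $|v|\le\rho$ if $\im z\le0$, and $|u|\le\rho$ if $\im z\ge0$.
So \eqref{big} shows that, on $\overline M\cap\{\sigma=0\}$,
\begin{equation}\label{sides}
  \im z\le0\ \Rightarrow\ |d-1|<1,\qquad
  \im z\ge0\ \Rightarrow\ |d+1|<1.
\end{equation}

The \emph{fold} is the map
\[
  f\colon\C^3\to\C^4,\qquad f(z,\sigma,d)=(z,\sigma,d^2,\sigma d),
\]
whose image is the product of $\C$ with Whitney's umbrella. We write
$(z,\sigma,x,y)$ for the coordinates on $\C^4$. On $\overline M$ the
coordinate $d$ can be recovered from $f$, in the following strong
sense.

\begin{lemma}
There are an open set $O\subset\C^4$ containing $f(\overline M)$ and a
holomorphic function $h$ on $O$, both invariant under real translations
of $z$, such that $h\circ f=d$ on $\overline M$.
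\end{lemma}

\begin{proof}
Two distinct points with the same image under $f$ have the form
$(z,0,d)$ and $(z,0,-d)$. By \eqref{sides} they cannot both lie in
$\overline M$, so $f$ is injective there. Extend $f$ to the map
\[
  T\colon\C^4\to\C^4,\qquad
  T(z,\sigma,d,\tau)=\bigl(z,\ \sigma,\ d^2+2(\sigma+2)\tau,\
  (\sigma+\tau)d\bigr).
\]
Along $\tau=0$ its Jacobian is
\[
  2d^2-2\sigma(\sigma+2)=2\Bigl(1-\frac{4uv}{ab}\Bigr).
\]
This has no zero on $\overline M$, where $|uv|\le\rho^2<|ab|/4$.

We claim $T$ is injective on the $r$-neighbourhood of
$\overline M\times\{0\}$, for some $r>0$. Otherwise there are pairs of
distinct points with equal images, arbitrarily close to
$\overline M\times\{0\}$. The two points of a pair have the same $z$,
and after a translation we may suppose $\re z=0$. A subsequence of the
pairs then converges to two points of $\overline M\times\{0\}$ with the
same image. These points coincide, which contradicts the local
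injectivity of $T$ there.

Let $O$ be the image of this $r$-neighbourhood, and let $h$ be the
$d$-component of the inverse of $T$ on $O$. Both are invariant because
$T$ is equivariant.
\end{proof}

\subsection{Thickening the fold}\label{thick}
Choose $r_0$ with $|\re z|\le r_0$ on $Q$, and put
$P=\overline M\cap\{|\re z|\le r_0\}$. The following is proven in the
Appendix.

\begin{lemma}
The compact set $f(P)\subset\C^4$ is polynomially convex.
\end{lemma}

\noindent Consequently $f(P)$ has a compact polynomially convex
neighbourhood $K\subset O$. By the Oka--Weil theorem there are
polynomials $h_\nu$ converging to $h$ uniformly on $K$.

Redefine $\tilde w=w-\frac12(1+d)\,w(p)-\frac12(1-d)\,w(q)$. Again
$\tilde w$ is bounded on $Z$ and vanishes at $p$ and $q$. For
$\epsilon>0$ define an automorphism $\Phi$ of $\C^5$, and an
automorphism $S$ of $O\times\C$, by
\begin{align*}
  \Phi(z,u,v,w)&=\bigl(z,\ \sigma,\ d^2+\epsilon\tilde w_1,\
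     \sigma d+\epsilon\tilde w_2,\ d\bigr),\\
  S(z,\sigma,x,y,\zeta)&=\bigl(z,\ \sigma,\ x,\ y,\
     \zeta-h(z,\sigma,x,y)\bigr).
\end{align*}
As $\epsilon\to0$, the first four components of $\Phi$ converge to $f$
uniformly on $Z$. Since $f(\overline M)$ is compact modulo real
translations, for small $\epsilon$ we have $\Phi(Z)\subset O\times\C$
and $\Phi(Q)\subset K\times\C$. Then
\[
  \Psi=S\circ\Phi\colon Z\to\C^5
\]
is injective, equivariant and holomorphic, and it preserves $z$. It has
three further properties:
\begin{gather}
  \Psi(p)=(-i/2,0,1,0,0),\qquad\Psi(q)=(i/2,0,1,0,0);\label{same}\\
  \Psi\to(f,0)\text{ uniformly on $Z$, as $\epsilon\to0$;}\label{thin}\\
  \text{$\Psi$ is reversible on $Q$, for each small $\epsilon$.}
  \label{rev}
\end{gather}
The first two follow from $h\circ f=d$. For \eqref{thin} we also use
the fact that $h$, being invariant, is uniformly continuous near
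$f(\overline M)$. For \eqref{rev}, let $S_\nu$ be the automorphism of
$\C^5$ obtained from $S$ by replacing $h$ with $h_\nu$. Then
$(\Phi^{-1}\circ S_\nu^{-1})\circ\Psi$ converges uniformly on $Q$ to
the identity.

\subsection{Returning to a model}\label{return}
Put $g_1=g_2=\gamma\sigma$, with $\gamma>0$ now chosen so that
$|\gamma\sigma|\le1/2$ on $M$. Choose compact sets $L'\subset L$ and
$H'\subset H$ that avoid $\{\sigma=0\}$ and omit measure less than
$\eta$. Fix $m$ as in Lemma \ref{power}, applied to $L'$ and $H'$.

The substitution $d\mapsto-d$ interchanges $u/a=(1+\sigma+d)/2$ and
$v/b=(1+\sigma-d)/2$. So there are polynomials $A,B$ in two variables
such that
\[
  (u/a)^m=A(\sigma,d^2)+d\,B(\sigma,d^2),\qquad
  (v/b)^m=A(\sigma,d^2)-d\,B(\sigma,d^2).
\]
For $\delta>0$ set
\[
  E_+=\sigma A(\sigma,x)+\delta y,\qquad
  E_-=yB(\sigma,x)+\delta\zeta,
\]
and define
\[
  \Lambda(z,\sigma,x,y,\zeta)=\bigl(z,\ \gamma a^m(E_++E_-),\
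  \gamma b^m(E_+-E_-),\ \sigma,\ x\bigr).
\]
This is an equivariant automorphism of $\C^5$: from its components one
reads off $z,\sigma,x,E_+,E_-$, then $y$, and then $\zeta$. Moreover
\[
  \Lambda\circ(f,0)=\bigl(z,\ \gamma\sigma u^m+\delta\gamma a^m\sigma d,\
  \gamma\sigma v^m+\delta\gamma b^m\sigma d,\ \sigma,\ d^2\bigr).
\]
Fix $\delta$ so small that the two terms containing it have modulus at
most $\kappa/2$ on $M$. By \eqref{thin}, the map
\[
  j=\Lambda\circ\Psi
\]
satisfies \eqref{close} once $\epsilon$ is small enough, and its last
two components are bounded. By Lemma \ref{power}, $j$ embeds $Z$ in a
model $Z'$, and conclusion (3) of Proposition \ref{join} holds.
Conclusion (2) follows from \eqref{rev}. Finally, \eqref{same} gives
\[
  j(p)=(-i/2,0,0,0,1),\qquad j(q)=(i/2,0,0,0,1).
\]
Since $u=v=0$ at these points, the whole strip
$\{|\im z|<1\}\times\{(0,0,0,1)\}$ lies in $Z'$. Hence
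$i\cdot j(p)=j(q)$ in $Z'$, which is conclusion (1). \qed

\section{Passing to the limit}\label{limit}
We now prove Theorem \ref{main}.

\subsection{The construction}\label{construction}
Let $Z_1=Z(4,1)$. Choose a compact set $L_1$ of low points and a
compact set $H_1$ of high points, both of positive measure. Let
$(U_k,V_k)$, $k\ge1$, list all pairs of members of a countable base for
the topology of $Z_1$.

We construct models $Z_k$ and embeddings $j_k\colon Z_k\to Z_{k+1}$,
which we treat as inclusions. At the same time we construct compact
sets $L_1\supset L_2\supset\cdots$ and $H_1\supset H_2\supset\cdots$,
such that the points of $L_k$ are low in $Z_k$ and those of $H_k$ are
high in $Z_k$. Whenever a model $Z_l$ has been constructed, we fix an
exhaustion of it by compact sets $C_{l,1}\subset C_{l,2}\subset\cdots$
whose interiors are non-empty and cover $Z_l$.

Suppose $Z_k$, $L_k$ and $H_k$ have been found. Put
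$Q_k=C_{1,k}\cup\dots\cup C_{k,k}\subset Z_k$. Choose $p_k\in L_k$ and
$q_k\in H_k$, with $p_k\in U_k$ and $q_k\in V_k$ if this is possible.
Proposition \ref{join}, applied to $Z_k,Q_k,L_k,H_k,p_k,q_k$, supplies
$j_k$, $Z_{k+1}$, $L_{k+1}$ and $H_{k+1}$. On the compact sets $L_1$ and
$H_1$, the measures defined by $Z_1$ and by $Z_k$ are comparable. So,
by taking $\eta$ small, we can arrange that $L_k\setminus L_{k+1}$ has
at most $4^{-k}$ times the measure of $L_1$, as computed in $Z_1$, and
likewise for $H$. Then
\[
  L=\bigcap_kL_k\quad\text{and}\quad H=\bigcap_kH_k
\]
are compact sets of positive measure.

Let $X=\bigcup_kZ_k$. As an increasing union of countably many open
submanifolds, $X$ is a connected, Hausdorff, second countable complex
manifold. The flows on the $Z_k$ define a flow on $X$, and the
functions $z$ define a function $z$ on $X$. Each fibre of $z$ is an
increasing union of connected sets, so property (1) of Theorem
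\ref{main} holds. Every sphere in $X$ lies in one of the contractible
sets $Z_k$, so $X$ is contractible, by Whitehead's theorem.

\subsection{Proof that $L\times H$ lies in the closure of $\Gamma_i(X)$}
Let $(p,q)\in L\times H$. Any neighbourhood of $(p,q)$ contains a
neighbourhood of the form $U_k\times V_k$. Since $p\in L_k\cap U_k$ and
$q\in H_k\cap V_k$, the pair $(p_k,q_k)$ was chosen in $U_k\times V_k$.
This pair belongs to $\Gamma_i(Z_{k+1})$, and hence to $\Gamma_i(X)$,
by \eqref{functor}. This proves property (2).

\subsection{Proof that $X$ is a domain of holomorphy}
Let $c_k\colon Z_k\to\C^5$ denote the defining coordinates of the model
$Z_k$, and fix $\epsilon>0$. We construct automorphisms $\Theta_k$ of
$\C^5$, preserving $z$, such that the maps $F_k=\Theta_k\circ c_k$
satisfy
\begin{equation}\label{cauchy}
  |F_{k+1}-F_k|<2^{-k}\epsilon\quad\text{on $Q_k$}.
\end{equation}
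Let $\Theta_1$ be the identity. Because $j_k$ is reversible on $Q_k$,
there are automorphisms $A_\nu$ with $A_\nu\circ c_{k+1}\to c_k$
uniformly on $Q_k$. So we may take $\Theta_{k+1}=\Theta_k\circ A_\nu$,
for some large $\nu$.

The sets $Q_k$ increase, and every compact subset of $X$ lies in one of
them. By \eqref{cauchy}, the $F_k$ converge locally uniformly to a
holomorphic map $F\colon X\to\C^5$, which preserves $z$ and satisfies
$|F-c_1|\le\epsilon$ on $Q_1$. For small $\epsilon$, Cauchy's estimates
show that the Jacobian of $F$ is non-zero at some interior point of
$Q_1$. By Hurwitz's theorem, a locally uniform limit of injective
holomorphic maps from a domain in $\C^n$ to $\C^n$ is injective, unless
its Jacobian vanishes identically. So $F$ is injective on each $Z_k$,
and hence on $X$.

Each $F(Z_k)$ is a Stein open subset of $\C^5$, that is, a domain of
holomorphy. By the Behnke--Stein theorem \cite{BS}, an increasing union
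of domains of holomorphy in $\C^n$ is again a domain of holomorphy.
This applies to $F(X)$. Since $F$ preserves $z$, properties (1) and (2)
persist when $X$ is identified with $F(X)$. This completes the proof of
Theorem \ref{main}. \qed

\appendix
\section{Technical details}

\subsection{Polynomial convexity of the fold}
We prove Lemma \ref{thick}. Write $\widehat C$ for the polynomial hull
of a compact set $C\subset\C^n$. We use two standard facts, for which
see \cite{Stout}:
\begin{itemize}
\item[(a)] \emph{Rossi's local maximum principle.} If
$E\subset\widehat C$ is compact, then every polynomial attains its
maximum modulus over $E$ on $(E\cap C)\cup\partial E$, where
$\partial E$ is the boundary of $E$ relative to $\widehat C$.
\item[(b)] If two compact polynomially convex sets lie in disjoint open
half-spaces, then their union is polynomially convex.
\end{itemize}

The automorphism \eqref{straight} maps $P$ onto a compact convex set,
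so $P$ is polynomially convex. Put $C=f(P)$ and $C_0=C\cap\{\sigma=0\}$.

\begin{lemma}
The set $C_0$ is polynomially convex.
\end{lemma}

\begin{proof}
Regard $P_\pm=P\cap\{\sigma=0,\ \pm\im z\ge0\}$ as subsets of the
$(z,d)$-plane. Both are polynomially convex. By \eqref{sides} neither
meets $\{\im z=0\}$. So, by (b), the set
\[
  P'=P_-\cup\{(z,-d):(z,d)\in P_+\}
\]
is polynomially convex. By \eqref{sides} again, $P'\subset\C\times D$,
where $D=\{|d-1|<1\}$. Squaring maps $D$ biholomorphically onto a
simply-connected domain $D'$. Identify $C_0$ with a subset of the
$(z,x)$-plane. It is then the image of $P'$ under the resulting
biholomorphism $\C\times D\to\C\times D'$. Both products are Runge
domains of holomorphy, so a compact subset of either is polynomially
convex exactly when it is holomorphically convex in that domain. The
latter property is preserved by biholomorphisms.
\end{proof}

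\begin{proof}[Proof of Lemma \ref{thick}]
We first show that
\begin{equation}\label{off}
  \widehat C\cap\{\sigma\ne0\}\subset C.
\end{equation}
The hull $\widehat C$ lies in the hypersurface $y^2=\sigma^2x$. So a
point of $\widehat C$ with $\sigma\ne0$ equals $f(e)$ for some
$e\in\C^3$, obtained by putting $d=y/\sigma$. Suppose $e\notin P$.
Choose a polynomial $g$ on $\C^3$ with $g(e)=1$ and $\max_P|g|<1$. For
each $k$ we may write
\[
  \sigma g^k=\sigma\,g'_k(z,\sigma,d^2)+\sigma d\,g''_k(z,\sigma,d^2),
\]
with $g'_k$ and $g''_k$ polynomials. Hence $\sigma g^k=g_k\circ f$ for
a polynomial $g_k$ on $\C^4$. Now $g_k\to0$ uniformly on $C$, while
$g_k(f(e))=\sigma(e)\ne0$ for all $k$. This contradicts
$f(e)\in\widehat C$ and proves \eqref{off}.

Apply (a) to $E=\widehat C\cap\{\sigma=0\}$. By \eqref{off}, the
relative boundary $\partial E$ lies in $C$, and therefore in $C_0$. It
follows that $E\subset\widehat C_0$, and $\widehat C_0=C_0$ by the
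preceding lemma. Together with \eqref{off}, this gives $\widehat C=C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} H.~Behnke and K.~Stein, Konvergente Folgen von
Regularit\"atsbereichen und die Meromorphiekonvexit\"at,
\emph{Math. Ann.} 116 (1939), 204--216.

\bibitem{Blaom} A.~D. Blaom, Pseudogroups via pseudoactions: Unifying
local, global, and infinitesimal symmetry, arXiv preprint, October 2014.

\bibitem{CIT} E.~Casadio Tarabusi, A.~Iannuzzi and S.~Trapani,
Globalizations, fiber bundles, and envelopes of holomorphy,
\emph{Math. Z.} 233 (2000), 535--551.

\bibitem{DE} P.~G. Dixon and J.~Esterle, Michael's problem and the
Poincar\'e--Fatou--Bieberbach phenomenon, \emph{Bull. Amer. Math. Soc.}
15 (1986), 127--187.

\bibitem{Fornaess} J.~E. Forn{\ae}ss, Short $\C^k$,
\emph{Adv. Stud. Pure Math.} 42 (2004), 95--108.

\bibitem{Forstneric} F.~Forstneri\v c, Actions of $(\R,+)$ and $(\C,+)$
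on complex manifolds, \emph{Math. Z.} 223 (1996), 123--153.

\bibitem{Heinzner} P.~Heinzner, Geometric invariant theory on Stein
spaces, \emph{Math. Ann.} 289 (1991), 631--662.

\bibitem{HI} P.~Heinzner and A.~Iannuzzi, Integration of local actions
on holomorphic fiber spaces, \emph{Nagoya Math. J.} 146 (1997), 31--53.

\bibitem{Iannuzzi} A.~Iannuzzi, Induced local actions on taut and Stein
manifolds, \emph{Proc. Amer. Math. Soc.} 131 (2003), 3839--3843.

\bibitem{IST} A.~Iannuzzi, A.~Spiro and S.~Trapani, Complexifications of
holomorphic actions and the Bergman metric, \emph{Internat. J. Math.}
15 (2004), 735--747.

\bibitem{KM} F.~W. Kamber and P.~W. Michor, Completing Lie algebra
actions to Lie group actions, \emph{Electron. Res. Announc. Amer. Math.
Soc.} 10 (2004), 1--10.

\bibitem{Kutzschebauch} F.~Kutzschebauch, Manifolds with infinite
dimensional group of holomorphic automorphisms and the Linearization
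Problem, arXiv:1903.00970.

\bibitem{MO} C.~Miebach and K.~Oeljeklaus, On proper $\R$-actions on
hyperbolic Stein surfaces, \emph{Doc. Math.} 14 (2009), 673--689.

\bibitem{Palais} R.~S. Palais, A global formulation of the Lie theory of
transformation groups, \emph{Mem. Amer. Math. Soc.} 22 (1957).

\bibitem{Srinivas} V.~Srinivas, On the embedding dimension of an affine
variety, \emph{Math. Ann.} 289 (1991), 125--132.

\bibitem{Stout} E.~L. Stout, \emph{Polynomial Convexity}, Progress in
Mathematics 261, Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
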